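\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Zn}{{\mathbb Z^{n}}}
\newcommand{\Zd}{{\mathbb Z^{d}}}
\newcommand{\Tn}{{\mathbb T^{n}}}
\newcommand{\Td}{{\mathbb T^{d}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the symbolic calculus on $\mathbb Z^n$]
{A short proof of the symbolic calculus of pseudo-differential operators on $\mathbb Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the symbolic calculus of Botchway, Kibiti and Ruzhansky on the lattice $\Zn$, for all real orders and all $0\leq\delta<\rho\leq1$. The point is that an asymptotic expansion of a symbol can be verified one matrix entry at a time, with no estimates for differences or derivatives of the remainder. A single inequality for these entries gives the formulae for amplitude operators, compositions, adjoints and transposes. We also include the construction of the parametrix.
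\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main result of Botchway, Kibiti and Ruzhansky \cite{BKR}, the symbolic calculus of pseudo-differential (or \emph{pseudo-difference}) operators on $\Zn$. At its centre is the composition formula \cite[Theorem 3.1]{BKR}: the product of operators with symbols $\sigma\in S^{\mu_1}_{\rho,\delta}$ and $\tau\in S^{\mu_2}_{\rho,\delta}$ has a symbol $\varsigma\in S^{\mu_1+\mu_2}_{\rho,\delta}$, and
\begin{equation}\label{EQ:intro}
\varsigma(k,x)\sim\sum_\alpha\frac1{\alpha!}\,D_x^{(\alpha)}\sigma(k,x)\,\Delta_k^\alpha\tau(k,x).
\end{equation}
We prove this formula together with the other parts of the calculus, which concern amplitudes, adjoints, transposes and parametrices \cite[Theorems 2.8, 3.2, 3.3, 3.6]{BKR}.

To see what is involved, take the shift $f(k)\mapsto f(k+m)$, whose symbol is $e^{2\pi i m\cdot x}$, and apply it after multiplication by a function $\tau(k)$. The product has the symbol $e^{2\pi i m\cdot x}\tau(k+m)$. If all $m_j\geq0$, then \eqref{EQ:intro} is exactly Newton's formula
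\[
\tau(k+m)=\sum_\alpha\binom m\alpha\Delta^\alpha\tau(k).
\]
A general operator is a series of shifts with variable coefficients, so the task is to control the error in Newton's formula over all shifts. We do this by means of two observations.

\begin{itemize}
\item It suffices to bound each matrix entry of the remainder by a large negative power of $w=1+|k|+|m|$, where $k$ is the row and $m$ the shift. Indeed, a difference in $k$ does not worsen such a bound, and a derivative in $x$ costs at most one power of $w$.
\item Fix $\delta<\theta<\rho$. For $|m|\leq w^\theta$, each further order in Newton's formula gains $w^{\theta-\rho}$. For $|m|>w^\theta$, each integration by parts in $x$ gains $w^{\delta-\theta}$, so that all terms are negligible separately.
\end{itemize}

The proof in \cite{BKR} applies a periodic Taylor expansion to a distributional Fourier transform of the amplitude. It then estimates the differences and derivatives of the remainder through generalised difference operators, and the same analysis is invoked again for compositions. For extensions of that calculus see \cite{BCR,KM}. By \cite[Theorem 4.1]{BKR}, one can also start from the calculus on the torus, developed by Turunen and Vainikko \cite{TV} for $n=1$, $(\rho,\delta)=(1,0)$, and by Ruzhansky and Turunen \cite{RT,RTbook} in general. These works are the closest to ours. The idea of combining Fourier coefficients with the discrete Taylor formula is taken from them; there, too, the differences and derivatives of the remainder are estimated, using Peetre's inequality. A description of toroidal operators by infinite matrices is discussed by Chodosh \cite{Ch}. Faou and Gr\'ebert \cite{FG} work directly with such matrices to estimate products and commutators of type $(1,0)$.

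Several other devices that we use are classical on $\mathbb R^n$. That rough remainder bounds imply a full asymptotic expansion is the principle of \cite[Proposition 18.1.4]{Ho}, where it rests on a priori bounds for derivatives and on interpolation. Separating a near and a far region, doubling the variables in a composition, and the constructions of asymptotic sums and parametrices are also standard, see \cite[Section 18.1]{Ho}. Our contribution is the entrywise form of the argument. It reduces the remainder analysis for the whole calculus to the one inequality \eqref{EQ:key}, whose proof needs no summation and no mixed derivatives of the amplitude. Generalised differences, distributions, Peetre's inequality and extensions of symbols to $\mathbb R^n$ are not used. We rely on no result from the literature beyond the elementary properties of Fourier series.

To fix the notation, let $\Tn=\mathbb R^n/\Zn$, and let $\mathcal S(\Zn)$ be the space of rapidly decreasing functions on $\Zn$. The operator with symbol $\sigma:\Zn\times\Tn\to\C$ acts on $f\in\mathcal S(\Zn)$ by
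\begin{equation}\label{EQ:op}
\Op(\sigma)f(k)=\int_\Tn e^{2\pi i k\cdot x}\sigma(k,x)\,\mathcal Ff(x)\dx,
\qquad
\mathcal Ff(x)=\sum_{l\in\Zn}e^{-2\pi i l\cdot x}f(l).
\end{equation}

Section \ref{SEC:symbols} contains the definitions and the main estimate. In Section \ref{SEC:calculus} we deduce the calculus. The two examples in Section \ref{SEC:Ex} explain two index corrections to the formulae printed in \cite{BKR}.

Throughout, $0\leq\delta<\rho\leq1$ are fixed and all orders are arbitrary real numbers. We put $|k|=\sum_j|k_j|$ and $\jp k=1+|k|$; the choice of norm does not affect the classes below. Constants never depend on the lattice or torus variables.

\section{Symbols, kernels, and amplitudes}\label{SEC:symbols}

We begin with the operators that appear in \eqref{EQ:intro}.

\begin{defn}[Differences and derivatives]
Let $v_1,\dots,v_n$ be the standard basis of $\Zn$. We set $\Delta_jF(k)=F(k+v_j)-F(k)$ and $D_{x_j}=\frac1{2\pi i}\partial_{x_j}$, with the usual multi-index powers $\Delta^\alpha$ and $D_x^\alpha$. For $\alpha\in\mathbb N_0^n$ and $m\in\Zn$ we also set
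\begin{equation}\label{EQ:falling}
D_x^{(\alpha)}=\prod_{j=1}^n\prod_{r=0}^{\alpha_j-1}(D_{x_j}-r),
\qquad
\binom m\alpha=\frac1{\alpha!}\prod_{j=1}^n\prod_{r=0}^{\alpha_j-1}(m_j-r).
\end{equation}
Thus $\frac1{\alpha!}D_x^{(\alpha)}$ multiplies the $m$th Fourier coefficient by $\binom m\alpha$.
\end{defn}

To treat amplitudes and compositions at once, we allow a torus of any dimension $d\geq n$. Only $d=n$ and $d=2n$ will be needed. We write $x'$ and $m'$ for the first $n$ coordinates of $x\in\Td$ and $m\in\Zd$.

\begin{defn}[Symbol and amplitude classes]
The class $S^\mu_{\rho,\delta}(\Zn\times\Td)$ consists of the functions $\sigma(k,x)$, smooth in $x$, such that for all $\alpha,\gamma$,
\begin{equation}\label{EQ:S}
|D_x^\gamma\Delta_k^\alpha\sigma(k,x)|\leq C_{\alpha\gamma}\jp k^{\mu-\rho|\alpha|+\delta|\gamma|}.
\end{equation}
The class $\mathcal A^{\mu_1,\mu_2}_{\rho,\delta}(\Zn\times\Zn\times\Td)$ consists of the functions $a(k,l,x)$, smooth in $x$, such that for all $\alpha,\beta,\gamma$,
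\begin{equation}\label{EQ:A}
|D_x^\gamma\Delta_k^\alpha\Delta_l^\beta a(k,l,x)|\leq C_{\alpha\beta\gamma}
\jp k^{\mu_1-\rho|\alpha|}\jp l^{\mu_2-\rho|\beta|}\big(\jp k+\jp l\big)^{\delta|\gamma|}.
\end{equation}
We abbreviate these classes to $S^\mu$ and $\mathcal A^{\mu_1,\mu_2}$, and put $S^{-\infty}=\bigcap_\mu S^\mu$. If $\sigma_j\in S^{\nu_j}$ and $\nu_j$ decreases to $-\infty$, then $\sigma\sim\sum_{j\geq0}\sigma_j$ means that $\sigma-\sum_{j<N}\sigma_j\in S^{\nu_N}$ for every $N\geq0$.
\end{defn}

The definitions in \cite{BKR} use $D^{(\gamma)}$ instead of $D^\gamma$. This makes no difference, since each is a linear combination of operators of the other kind of order at most $|\gamma|$. Also, the last factor in \eqref{EQ:A} is there replaced by $\jp k^{\delta J}\jp l^{\delta(|\gamma|-J)}$ for some $0\leq J\leq|\gamma|$, which is no larger. Hence our classes contain all the amplitudes of \cite{BKR}.

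A hat will denote Fourier coefficients in the torus variable, as in
\[
\widehat a(k,l,m)=\int_\Td e^{-2\pi i m\cdot x}a(k,l,x)\dx .
\]
If $m\neq0$, we may integrate by parts $M$ times in a variable $x_j$ with $|m_j|\geq|m|/d$. For $\sigma\in S^\mu$, $a\in\mathcal A^{\mu_1,\mu_2}$ and every $M\in\mathbb N_0$ this gives
\begin{align}
|\widehat\sigma(k,m)|&\leq C_M\jp m^{-M}\jp k^{\mu+\delta M},\label{EQ:decayS}\\
|\widehat a(k,l,m)|&\leq C_M\jp m^{-M}\jp k^{\mu_1}\jp l^{\mu_2}\big(\jp k+\jp l\big)^{\delta M},\label{EQ:decayA}
\end{align}
and these bounds are trivial for $m=0$.

For $d=n$, the operator with amplitude $a$ is defined on $\mathcal S(\Zn)$ by
\begin{equation}\label{EQ:opa}
\begin{aligned}
\Op(a)f(k)&=\sum_{l\in\Zn}\int_\Tn e^{2\pi i(k-l)\cdot x}a(k,l,x)f(l)\dx\\
&=\sum_{m\in\Zn}\widehat a(k,k+m,m)f(k+m).
\end{aligned}
\end{equation}
In particular, \eqref{EQ:op} reads
\begin{equation}\label{EQ:shifts}
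\Op(\sigma)f(k)=\sum_{m\in\Zn}\widehat\sigma(k,m)f(k+m).
\end{equation}
So the numbers $\widehat\sigma(k,m)$ are the matrix entries of $\Op(\sigma)$, and the operator determines its symbol. By \eqref{EQ:decayS} and $\jp{k+m}\leq\jp k\jp m$, formula \eqref{EQ:shifts} defines $\Op(\sigma)$ as a map of the space of polynomially bounded functions into itself. In particular, these operators can be composed.

We now show that expansions can be checked on the entries. From here on,
\[
w=w(k,m)=1+|k|+|m|.
\]

\begin{lemma}[Entrywise criterion]\label{LEM:entries}
Let $\sigma_j\in S^{\nu_j}(\Zn\times\Td)$, where $\nu_j$ decreases to $-\infty$. Suppose that $c:\Zn\times\Zd\to\C$ satisfies
\[
\Big|c(k,m)-\sum_{j<N}\widehat{\sigma_j}(k,m)\Big|\leq C_Nw^{-L_N}
\]
for all large $N$, with $L_N\to\infty$. Then $c=\widehat\sigma$ for a symbol $\sigma\in S^{\nu_0}$, and $\sigma\sim\sum_j\sigma_j$.
\end{lemma}

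\begin{proof}
Each $c(k,\cdot)$ decreases rapidly, so $\sigma(k,x)=\sum_mc(k,m)e^{2\pi i m\cdot x}$ is smooth in $x$. Put $r_N=\sigma-\sum_{j<N}\sigma_j$, and fix $N_0,\alpha,\gamma$. Let $s=|\nu_{N_0}|+|\alpha|$, and take a large $N\geq N_0$ with $L_N>s+|\gamma|+d$. Then
\[
|D_x^\gamma r_N(k,x)|\leq C_N\sum_{m\in\Zd}w^{|\gamma|-L_N}\leq C\jp k^{-s}.
\]
Since $\Delta^\alpha$ is a finite linear combination of translations, $D_x^\gamma\Delta_k^\alpha r_N$ is also $O(\jp k^{-s})$. Hence $r_{N_0}=r_N+\sum_{N_0\leq j<N}\sigma_j$ satisfies \eqref{EQ:S} with $\mu=\nu_{N_0}$ for the given $\alpha,\gamma$. These were arbitrary, so $r_{N_0}\in S^{\nu_{N_0}}$.
\end{proof}

The next lemma is a rough form of the discrete Taylor theorem \cite[Theorem 3.4]{RT}. It can be proved without a formula for the remainder.

\begin{lemma}[Newton's formula]\label{LEM:Newton}
For $F:\Zn\to\C$, $m\in\Zn$ and $N\geq1$ we have
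\[
\Big|F(m)-\sum_{|\alpha|<N}\binom m\alpha\Delta^\alpha F(0)\Big|
\leq|m|^N\max_{|\alpha|=N,\ |p|\leq|m|}|\Delta^\alpha F(p)|.
\]
\end{lemma}

\begin{proof}
Let $G(p)=F(p)-\sum_{|\alpha|<N}\binom p\alpha\Delta^\alpha F(0)$. By Pascal's rule, $\Delta^\beta G(0)=0$ for $|\beta|<N$, and $\Delta^\beta G=\Delta^\beta F$ for $|\beta|=N$. Let $M_i$ be the maximum of $|\Delta^\beta G(p)|$ over $|\beta|=i$ and $|p|\leq|m|$. Any such $p$ is reached from $0$ in at most $|m|$ unit steps within the same ball, and each step changes $\Delta^\beta G$ by at most $M_{i+1}$. So $M_i\leq|m|M_{i+1}$ for $i<N$, and $|G(m)|\leq M_0\leq|m|^NM_N$.
\end{proof}

We can now prove the result from which the calculus follows. Its case $d=n$ gives \cite[Theorem 2.8]{BKR}.

\begin{thm}[Amplitudes]\label{THM:amp}
Let $a\in\mathcal A^{\mu_1,\mu_2}_{\rho,\delta}(\Zn\times\Zn\times\Td)$ and $\mu=\mu_1+\mu_2$. There is a symbol $\sigma_a\in S^\mu_{\rho,\delta}(\Zn\times\Td)$ with
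\begin{equation}\label{EQ:sigmaa}
\widehat{\sigma_a}(k,m)=\widehat a(k,k+m',m),
\end{equation}
and for every $N$ it satisfies
\begin{equation}\label{EQ:amp}
\sigma_a-\sum_{|\alpha|<N}\frac1{\alpha!}\Delta_l^\alpha D_{x'}^{(\alpha)}a(k,l,x)\Big|_{l=k}
\in S^{\mu-N(\rho-\delta)}_{\rho,\delta}(\Zn\times\Td).
\end{equation}
If $d=n$, then $\Op(a)=\Op(\sigma_a)$.
\end{thm}

\begin{proof}
Let $t_\alpha$ be the term with index $\alpha$ in \eqref{EQ:amp}. Along the diagonal $l=k$, the difference $\Delta_j$ acts as $\Delta_{k_j}+\Delta_{l_j}+\Delta_{k_j}\Delta_{l_j}$. So \eqref{EQ:A} gives $t_\alpha\in S^{\mu-|\alpha|(\rho-\delta)}$.

For given $k$ and $m$, put $F(p)=\widehat a(k,k+p,m)$, $p\in\Zn$. The right-hand side of \eqref{EQ:sigmaa} is then $F(m')$, while $\widehat{t_\alpha}(k,m)=\binom{m'}\alpha\Delta^\alpha F(0)$. Fix $\theta$ with $\delta<\theta<\rho$. By Lemma \ref{LEM:entries}, with $\sigma_j=\sum_{|\alpha|=j}t_\alpha$, it is enough to prove that for each $N\geq1$,
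\begin{equation}\label{EQ:key}
\Big|F(m')-\sum_{|\alpha|<N}\binom{m'}\alpha\Delta^\alpha F(0)\Big|\leq C_Nw^{\mu-N(\rho-\theta)}.
\end{equation}
We may assume $w^\theta\leq w/4$, since this excludes only finitely many pairs $(k,m)$.

Suppose first that $|m|\leq w^\theta$. For $|p|\leq|m|$, both $\jp k$ and $\jp{k+p}$ lie between $w-2|m|\geq w/2$ and $w$. Hence, for $|\alpha|=N$,
\[
|\Delta^\alpha F(p)|\leq\sup_x|(\Delta_l^\alpha a)(k,k+p,x)|\leq Cw^{\mu-N\rho}.
\]
Since $|m'|^N\leq w^{N\theta}$, Lemma \ref{LEM:Newton} gives \eqref{EQ:key}.

Suppose now that $|m|>w^\theta$. For $|p|\leq|m|+N$, both $\jp k$ and $\jp{k+p}$ lie between $1$ and $(N+1)w$. Hence \eqref{EQ:decayA} gives, for every $M$,
\[
|F(p)|\leq C_{N,M}\,w^{|\mu_1|+|\mu_2|-M(\theta-\delta)}.
\]
The expression on the left of \eqref{EQ:key} is a linear combination of a bounded number of these values, with coefficients $O(w^N)$. Taking $M$ large gives \eqref{EQ:key} again.

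The last assertion follows by comparing \eqref{EQ:opa} with \eqref{EQ:shifts}.
\end{proof}

\section{Symbolic calculus}\label{SEC:calculus}

The formulae for compositions, adjoints and transposes now come from three choices of amplitude. In the statements below all symbols are defined on $\Zn\times\Tn$.

\begin{thm}[Composition formula]\label{THM:comp}
Let $\sigma\in S^{\mu_1}_{\rho,\delta}$ and $\tau\in S^{\mu_2}_{\rho,\delta}$. Then $\Op(\sigma)\Op(\tau)=\Op(\varsigma)$ with $\varsigma\in S^{\mu_1+\mu_2}_{\rho,\delta}$, and for every $N$,
\begin{equation}\label{EQ:comp}
\varsigma-\sum_{|\alpha|<N}\frac1{\alpha!}\big(D_x^{(\alpha)}\sigma\big)\big(\Delta_k^\alpha\tau\big)
\in S^{\mu_1+\mu_2-N(\rho-\delta)}_{\rho,\delta}.
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem \ref{THM:amp} with $d=2n$ to the amplitude
\[
a(k,l,x,y)=\sigma(k,x)\tau(l,y),\qquad (x,y)\in\Tn\times\Tn,
\]
which lies in $\mathcal A^{\mu_1,\mu_2}$, and put $\varsigma(k,x)=\sigma_a(k,x,x)$. By the chain rule, restriction to $y=x$ preserves the order of a symbol. So $\varsigma\in S^{\mu_1+\mu_2}$, and \eqref{EQ:amp} becomes \eqref{EQ:comp}.

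By \eqref{EQ:sigmaa}, the Fourier coefficients of $\sigma_a(k,\cdot,\cdot)$ are $\widehat\sigma(k,m)\widehat\tau(k+m,q)$. They decrease rapidly in $(m,q)$, and their sum over $m+q=r$ is $\widehat\varsigma(k,r)$. Thus, for polynomially bounded $f$, formula \eqref{EQ:shifts} gives
\[
\Op(\sigma)\Op(\tau)f(k)=\sum_{m,q\in\Zn}\widehat\sigma(k,m)\widehat\tau(k+m,q)f(k+m+q)=\Op(\varsigma)f(k).
\qedhere
\]
\end{proof}

The adjoint and the transpose are taken with respect to the pairings $\sum_kf(k)\overline{g(k)}$ and $\sum_kf(k)g(k)$, for $f,g\in\mathcal S(\Zn)$.

\begin{thm}[Adjoint and transpose]\label{THM:adj}
Let $\sigma\in S^\mu_{\rho,\delta}$. Then $\Op(\sigma)^*=\Op(\sigma^*)$ and $\Op(\sigma)^t=\Op(\sigma^t)$, where $\sigma^*,\sigma^t\in S^\mu_{\rho,\delta}$ and
\[
\sigma^*\sim\sum_\alpha\frac1{\alpha!}\Delta_k^\alpha D_x^{(\alpha)}\big[\overline{\sigma(k,x)}\big],
\qquad
\sigma^t\sim\sum_\alpha\frac1{\alpha!}\Delta_k^\alpha D_x^{(\alpha)}\big[\sigma(k,-x)\big].
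\]
In both cases the sum over $|\alpha|<N$ leaves a remainder in $S^{\mu-N(\rho-\delta)}_{\rho,\delta}$.
\end{thm}

\begin{proof}
The matrix $K(k,l)=\widehat\sigma(k,l-k)$ of $\Op(\sigma)$ is polynomially bounded. By Fubini's theorem, the adjoint and the transpose have the matrices
\[
\overline{K(l,k)}=\int_\Tn e^{2\pi i(k-l)\cdot x}\,\overline{\sigma(l,x)}\dx,
\qquad
K(l,k)=\int_\Tn e^{2\pi i(k-l)\cdot x}\sigma(l,-x)\dx.
\]
Now apply Theorem \ref{THM:amp} to the amplitudes $\overline{\sigma(l,x)}$ and $\sigma(l,-x)$, which lie in $\mathcal A^{0,\mu}$.
\end{proof}

For the parametrix we need to sum asymptotic series. The entrywise criterion lets us do so with sharp cut-offs.

\begin{lemma}[Asymptotic sums]\label{LEM:sum}
If $\sigma_j\in S^{\nu_j}_{\rho,\delta}$ and $\nu_j$ decreases to $-\infty$, then there is $\sigma\in S^{\nu_0}_{\rho,\delta}$ with $\sigma\sim\sum_j\sigma_j$.
\end{lemma}

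\begin{proof}
After setting aside finitely many terms we may assume $\nu_0<0$. Let $L_j=\lfloor-\nu_j/3\rfloor$. From \eqref{EQ:decayS} with $M=L_j$, and $w\leq\jp k\jp m$, we get $w^{L_j}|\widehat{\sigma_j}(k,m)|\leq C_j\jp k^{\nu_j/3}$. So there are $R_j\geq j$ such that $|\widehat{\sigma_j}(k,m)|\leq2^{-j}w^{-L_j}$ for $|k|\geq R_j$. Put
\[
c(k,m)=\sum_{j:\,R_j\leq|k|}\widehat{\sigma_j}(k,m),
\]
which is a finite sum for each $k$. If $|k|\geq\max_{j<N}R_j$, then $|c-\sum_{j<N}\widehat{\sigma_j}|\leq2w^{-L_N}$. For each of the finitely many other $k$, this difference decreases rapidly in $m$. So Lemma \ref{LEM:entries} applies.
\end{proof}

\begin{defn}[Elliptic operators]
We call $\sigma\in S^\mu_{\rho,\delta}$, and also $\Op(\sigma)$, elliptic if there are $c,R>0$ such that $|\sigma(k,x)|\geq c\jp k^\mu$ for all $x$ and all $|k|\geq R$.
\end{defn}

We write $A\equiv B$ if $A-B\in\Op(S^{-\infty})$. By Theorem \ref{THM:comp}, this relation is compatible with composition on either side.

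\begin{thm}[Ellipticity and parametrix]\label{THM:par}
Let $\sigma\in S^\mu_{\rho,\delta}$. The operator $A=\Op(\sigma)$ is elliptic if and only if $BA\equiv I\equiv AB$ for some $B=\Op(b)$ with $b\in S^{-\mu}_{\rho,\delta}$.

If $A$ is elliptic and $\sigma\sim\sum_l\sigma_l$ with $\sigma_l\in S^{\mu-l(\rho-\delta)}_{\rho,\delta}$, then one can take $b\sim\sum_jb_j$ with $b_j\in S^{-\mu-j(\rho-\delta)}_{\rho,\delta}$, where $b_0=1/\sigma_0$ for large $|k|$ and
\begin{equation}\label{EQ:rec}
b_N=-b_0\sum_{\substack{j+l+|\gamma|=N\\ j<N}}\frac1{\gamma!}\big(D_x^{(\gamma)}b_j\big)\big(\Delta_k^\gamma\sigma_l\big),\qquad N\geq1.
\end{equation}
\end{thm}

\begin{proof}
If $BA\equiv I$ with $b\in S^{-\mu}$, then $b\sigma-1\in S^{-(\rho-\delta)}$ by Theorem \ref{THM:comp}, so $|b\sigma|\geq1/2$ for large $|k|$. The upper bounds on $b$ and $\sigma$ then show that both $A$ and $B$ are elliptic.

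Conversely, let $A$ be elliptic and take any expansion as in the statement, for instance the one with $\sigma_0=\sigma$ and all other terms zero. Then $|\sigma_0|\geq c\jp k^\mu$ for $|k|\geq R$, with suitable $c,R>0$. Set $b_0=1/\sigma_0$ there and $b_0=0$ elsewhere. For $|k|\geq R+1$ we have
\[
D_{x_j}b_0=-b_0^2\,D_{x_j}\sigma_0,\qquad
\Delta_jb_0(k,x)=-b_0(k,x)\,b_0(k+v_j,x)\,\Delta_j\sigma_0(k,x).
\]
We iterate these identities, using the product rule for $D_{x_j}$ and the rule
\[
\Delta_j(FG)(k)=\Delta_jF(k)\,G(k+v_j)+F(k)\,\Delta_jG(k).
\]
For large $|k|$, this expresses $D_x^\gamma\Delta_k^\alpha b_0$ as a finite linear combination of products of $r+1$ translates of $b_0$ and $r$ translates of functions $D_x^{\gamma^i}\Delta_k^{\alpha^i}\sigma_0$, where $\sum_i\alpha^i=\alpha$ and $\sum_i\gamma^i=\gamma$. Each product is $O(\jp k^{-\mu-\rho|\alpha|+\delta|\gamma|})$, so $b_0\in S^{-\mu}$.

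The same product rules show that orders add under pointwise multiplication. By induction, \eqref{EQ:rec} therefore defines symbols $b_N\in S^{-\mu-N(\rho-\delta)}$. Choose $b\sim\sum_jb_j$ by Lemma \ref{LEM:sum}. By Theorem \ref{THM:comp}, for every $N\geq1$ the symbol of $BA$ agrees modulo $S^{-N(\rho-\delta)}$ with
\[
\sum_{j+l+|\gamma|<N}\frac1{\gamma!}\big(D_x^{(\gamma)}b_j\big)\big(\Delta_k^\gamma\sigma_l\big).
\]
By \eqref{EQ:rec}, this sum equals $1$ for $|k|\geq R$. A symbol supported on finitely many $k$ lies in $S^{-\infty}$, so $BA\equiv I$.

Finally, $B$ is elliptic by the first paragraph, so the same construction gives an operator $A'$ with $A'B\equiv I$. Then $A'\equiv A'BA\equiv A$, and hence $AB\equiv I$.
\end{proof}

\section{Examples}\label{SEC:Ex}

Formulae \eqref{EQ:falling} and \eqref{EQ:rec} each differ in one index range from their counterparts in the arXiv version of \cite{BKR}. Our ranges agree with \cite[Section 4]{RT}. The following examples, with $n=1$ and $(\rho,\delta)=(1,0)$, show that the ranges printed in \cite{BKR} are misprints.

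\begin{enumerate}
\item Let $\sigma=e^{2\pi ix}$ and $\tau=k$. The composition has the symbol $(k+1)e^{2\pi ix}$, which is what \eqref{EQ:comp} gives with $D^{(1)}=D$. If the product defining $D^{(\ell)}$ ran up to $r=\ell$, as printed in \cite{BKR}, then every $D^{(\ell)}$ with $\ell\geq1$ would annihilate $\sigma$, and the term $e^{2\pi ix}$ would be lost.

\item Let $A$ be multiplication by $\sigma_0+\sigma_1$, where $\sigma_0=1$ and $\sigma_1=\jp k^{-1}$. Then \eqref{EQ:rec} gives $b_N=(-\sigma_1)^N$, the expansion of $1/(1+\sigma_1)$. The term $b_1$ comes from $j=0$, $l=N=1$, so the sum in the recursion has to include $l=N$, and cannot stop at $l=N-1$.
\end{enumerate}

\end{document}
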